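# The exact range of exponents for the N-fold Weyl product on modulation spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $N\ge2$ we determine all exponents in $(0,\infty]$ for which the Weyl product maps $\mathcal M^{p_1,q_1}\times\dots\times\mathcal M^{p_N,q_N}$ boundedly into $\mathcal M^{p,q}$. Cordero, Toft and Wahlberg obtained such a characterization for two factors and exponents in $[1,\infty]$. The general answer consists of four families of inequalities indexed by a cycle. The fourth is needed only when $N\ge3$ and $p<\min(1,q)$. The proof reduces the problem to an entropy inequality for random variables on a cycle.

## 1. Introduction

### 1.1. Setting

The Weyl product of symbols on $\mathbb R^{2d}$, $d\ge 1$, is defined by $\operatorname{Op}^w(a\#b)=\operatorname{Op}^w(a)\operatorname{Op}^w(b)$. We follow the conventions of [CTW]. In particular, $\mathcal S_{1/2}$ and $\Sigma_1$ are the Gelfand–Shilov spaces, and $\sigma((x,\xi),(y,\eta))=\langle y,\xi\rangle-\langle x,\eta\rangle$. All weights are positive, measurable and moderate, that is, $\omega(Z+Z')\le C\omega(Z)e^{C|Z'|}$. Put
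$$\mathcal Va(X,Y)=\pi^{-d}\int a(Z)\,e^{-|Z-X|^2}e^{2i\sigma(Y,Z)}\,dZ .$$
For $p,q\in(0,\infty]$, the modulation space $\mathcal M^{p,q}_{(\omega)}$ consists of the $a\in\Sigma_1'(\mathbb R^{2d})$ with
$$\|a\|_{\mathcal M^{p,q}_{(\omega)}}=\Big\|\,\|\omega(X,Y)\mathcal Va(X,Y)\|_{L^p(dX)}\Big\|_{L^q(dY)}<\infty .$$
Other windows in $\mathcal S_{1/2}$ give equivalent quasi-norms [GS, T1]. We study the estimate
$$\|a_1\#\cdots\#a_N\|_{\mathcal M^{p,q}_{(\omega)}}\lesssim\prod_{j=1}^N\|a_j\|_{\mathcal M^{p_j,q_j}_{(\omega_j)}},\qquad a_j\in\mathcal S_{1/2}(\mathbb R^{2d}).\tag{1}$$

Write $\tilde\omega(X,Y)=\omega\big(\frac{X+Y}2,\frac{Y-X}2\big)$. We call the weights *compatible* if
$$\tilde\omega(X_0,X_N)\lesssim\prod_{j=1}^N\tilde\omega_j(X_{j-1},X_j),\qquad X_0,\dots,X_N\in\mathbb R^{2d}.$$
This is the weight hypothesis of [CTW]. It holds with equality for *quotient weights*
$$\tilde\omega_j(X,Y)=\frac{\vartheta_{j-1}(X)}{\vartheta_j(Y)},\qquad \tilde\omega(X,Y)=\frac{\vartheta_0(X)}{\vartheta_N(Y)},$$
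where $\vartheta_0,\dots,\vartheta_N$ are weights on $\mathbb R^{2d}$. These include the trivial weights.

We encode the exponents by
$$u_j=\frac1{p_j},\quad v_j=\frac1{q_j}\quad(1\le j\le N),\qquad u_0=1-\frac1p,\quad v_0=1-\frac1q .\tag{2}$$
Note that $u_0$ and $v_0$ may be negative.

### 1.2. Previous results

**Banach exponents.** Let all exponents lie in $[1,\infty]$, and put $\mathsf R(x)=(N-1)^{-1}\big(\sum_{j=0}^Nx_j-1\big)$. Extending [HTW], Cordero, Toft and Wahlberg [CTW] proved (1) for compatible weights under either of the hypotheses
$$\max(\mathsf R(1-v),0)\le\min_j\big(u_j,\,1-v_j,\,\mathsf R(u)\big),\tag{3}$$
$$\mathsf R(u)\ge0\quad\text{and}\quad 1-v_j\le u_j\le\tfrac12\ \text{ for all } j.\tag{4}$$
For $N=2$ and polynomially moderate quotient weights they showed that (3) is necessary. They observed that (3) is not necessary for $N\ge3$.

Toft [T2] obtained further sufficient conditions for odd $N$, by interpolation with the estimate $\mathcal M^{p,p}\#\mathcal M^{p',p'}\#\cdots\#\mathcal M^{p,p}\subseteq\mathcal M^{p,p}$.

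**Quasi-Banach exponents.** For $N=2$, Chen, Toft and Wahlberg [ChTW] proved (1) for compatible weights when $1/p\le1/p_1+1/p_2$ and either $q_1,q_2\le q\le\min(1,p)$, or
$$\min(1,p)\le q_1,q_2\le q\quad\text{and}\quad\frac1{\min(1,p)}+\frac1q\le\frac1{q_1}+\frac1{q_2}.$$
Their necessary conditions are strictly weaker: $1/p\le1/p_1+1/p_2$, $\;1/p\le1/q_1+1/q_2$ and $q_1,q_2\le q$.

To my knowledge, no characterization was known for any $N\ge3$, even for Banach exponents, nor for $N=2$ on the full range $(0,\infty]$.

### 1.3. The new result

Regard $0,1,\dots,N$ as residues modulo $N+1$. Let $(i,j)=\{i+1,\dots,j-1\}$ be the open cyclic arc from $i$ to $j$. Thus $(i,i+1)$ is empty, and $(i,i)$ consists of all indices except $i$. Put
$$w_t=\min(u_t,\ v_t,\ u_t+v_t-1),\qquad S_{ij}=v_i+v_j-1+\sum_{t\in(i,j)}w_t .$$
Unless otherwise indicated, sums run over $\{0,\dots,N\}$. Consider the conditions
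$$
\begin{aligned}
&\text{(A)}&&\textstyle\sum_t u_t\ge1;\\
&\text{(B)}&&S_{ij}\ge0&&\text{for all } i\ne j;\\
&\text{(C)}&&\textstyle u_k+v_k+\sum_{t\ne k}w_t\ge1&&\text{for }1\le k\le N;\\
&\text{(D)}&&\textstyle S_{jl}+v_i+\sum_{t\ne i}u_t\ge1&&\text{for }1\le l<i<j\le N.
\end{aligned}
$$
For a matrix $A$ indexed by an abelian group, let
$$\|A\|_{p,q}=\big\|\,\|A(x,x+k)\|_{\ell^p(x)}\big\|_{\ell^q(k)} .$$

**Theorem 1.** *Let $N\ge2$ and $p,q,p_j,q_j\in(0,\infty]$. The following are equivalent.*

1. *Conditions (A)–(D) hold.*
2. *$\|A_1\cdots A_N\|_{p,q}\le\prod_{j=1}^N\|A_j\|_{p_j,q_j}$ for all finitely supported matrices indexed by any abelian group.*
3. *Estimate (1) holds for all compatible weights.*
4. *Estimate (1) holds for some system of quotient weights.*

*In that case, for compatible weights, the Weyl product extends to a bounded associative multilinear map*
$$\mathcal M^{p_1,q_1}_{(\omega_1)}\times\dots\times\mathcal M^{p_N,q_N}_{(\omega_N)}\to\mathcal M^{p,q}_{(\omega)},$$
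*which is unique in the sense of Proposition 5. Condition (D) follows from (A)–(C) unless $N\ge3$ and $p<\min(1,q)$.*

The two cases left open in [CTW] and [ChTW] take the following form. In both corollaries the weights are arbitrary quotient weights.

**Corollary 2.** *Let all exponents lie in $[1,\infty]$, and put $p_0=p'$, $q_0=q'$. Then (1) holds if and only if*
$$\sum_{t=0}^N\frac1{p_t}\ge\max\Big(1,\sum_{t=0}^N\frac1{q_t'}\Big)\qquad\text{and}\qquad \frac1{q_i'}+\frac1{q_j'}\le1+\sum_{t\in(i,j)}\Big(\frac1{p_t}-\frac1{q_t'}\Big)\quad\text{for all }i\ne j.$$

**Corollary 3.** *Let $N=2$, with all exponents in $(0,\infty]$. Then (1) holds if and only if $\frac1p\le\frac1{p_1}+\frac1{p_2}$, $\;q_1,q_2\le q$, and*
$$\frac1{q_1}+\frac1{q_2}\ge\max\Big(1,\ \frac1p+\frac1q,\ 1+\frac1q-\frac1{p_1},\ 1+\frac1q-\frac1{p_2},\ 1+\frac1p+\frac1q-\frac1{p_1}-\frac1{p_2}\Big).$$

**Remarks.**

(a) Corollary 2 gives, for example,
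$$\mathcal M^{4,1}\#\mathcal M^{2,4/3}\#\mathcal M^{2,4/3}\#\mathcal M^{4,1}\subseteq\mathcal M^{1,1}.$$
Here $N$ is even, and neither (3) nor (4) holds. Iterating bilinear estimates cannot give this inclusion, because they force $q\ge\max_j q_j$.

(b) Condition (D) cannot be dropped. The exponents of
$$\mathcal M^{\infty,1}\times\mathcal M^{1/2,1}\times\mathcal M^{\infty,1}\to\mathcal M^{1/2,\infty}$$
satisfy (A)–(C) and violate (D).

(c) The symplectic Fourier transform takes $\#$ to a constant multiple of the twisted convolution, and takes $\mathcal M^{p,q}$ to the Wiener amalgam space $\mathcal W^{q,p}$ of [CTW]. So (A)–(D) also characterize boundedness of the $N$-fold twisted convolution from $\prod_j\mathcal W^{q_j,p_j}$ to $\mathcal W^{q,p}$.

(d) Some care is needed when comparing with [T2]. Condition (0.2)″, as displayed in the introduction of its arXiv version, admits $\mathcal M^{2,2}\times\mathcal M^{\infty,2}\times\mathcal M^{2,2}\to\mathcal M^{2,\infty}$. Here $S_{13}=-1/2$, and the estimate fails. Indeed, a row, a square block and a column of ones, each of side $n$, have norms $\asymp n^{1/2}$, while their product has the entry $n^2$. That display therefore needs a further restriction. We do not use [T2].

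### 1.4. Method and credit

Representing a symbol by its matrix with respect to time-frequency shifts is a standard technique [G2], and it was applied to this problem in [ChTW]. A related two-way discretization for Wigner distributions appears in [GCFZ]. The passage from multilinear estimates to entropy follows Carlen and Cordero-Erausquin [CC]. Testing on subgroups comes from the discrete Brascamp–Lieb theory of [BCCT].

That theory does not apply directly, because mixed norms produce entropy terms with negative coefficients. The main new work is the proof of the resulting entropy inequality in Section 5, together with the matching examples in Section 3.

## 2. Reduction to matrices

For $X=(x,\xi)$ let $\phi_X(t)=\pi^{-d/4}e^{i\langle t-x/2,\xi\rangle}e^{-|t-x|^2/2}$. Define
$$K_a(X,Y)=(\operatorname{Op}^w(a)\phi_Y,\phi_X),\qquad G(X,Y)=(\phi_Y,\phi_X)=e^{-i\sigma(X,Y)/2}e^{-|X-Y|^2/4},$$
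$$(F\circ F')(X,Z)=(2\pi)^{-d}\int F(X,Y)F'(Y,Z)\,dY .$$
We use three standard facts, which come from the Wigner distribution of two Gaussians, the Bargmann transform, and the inversion formula for the short-time Fourier transform. See [G1, G2], and [T1] for the Gelfand–Shilov setting. Let $a\in\Sigma_1'$.

* **(F1)** $|K_a(X,Y)|=c_d\,\big|\mathcal Va\big(\frac{X+Y}2,\frac{Y-X}2\big)\big|$. The kernel $K_a$ grows at most exponentially and determines $a$.
* **(F2)** $e^{(|X|^2+|Y|^2)/4}K_a(X,Y)$ is an entire function of $(x-i\xi,\,y+i\eta)$, where $Y=(y,\eta)$.
* **(F3)** $G\circ K_a=K_a\circ G=K_a$, and $K_{a\#b}=K_a\circ K_b$ when $a,b\in\mathcal S_{1/2}$. If $F$ is measurable and exponentially bounded, then $G\circ F\circ G=K_b$ for some $b\in\Sigma_1'$. If $F$ also has compact support, then $b\in\mathcal S_{1/2}$.

Let $\Lambda=2\sqrt\pi\,\mathbb Z^{2d}$ and $Q=[0,2\sqrt\pi)^{2d}$. This lattice is chosen so that $G>0$ on $\Lambda\times\Lambda$. For a matrix $A$ indexed by $\Lambda$, put $\|A\|_{p,q,\omega}=\|\tilde\omega A\|_{p,q}$, where $\tilde\omega A$ is the entrywise product. For a kernel $F$, put
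$$F^*(\lambda,\mu)=\sup\{|F(X,Y)|:X\in\lambda+Q,\ Y\in\mu+Q\}.$$
Then $(|F|\circ|F'|)^*\lesssim F^*F'^*$ entrywise, with the matrix product on the right.

Let $\Gamma(\lambda,\mu)=e^{-|\lambda-\mu|^2/8}$. Then $G^*\lesssim\Gamma$, and
$$\|\Gamma A\Gamma\|_{p,q,\omega}\lesssim\|A\|_{p,q,\omega}.\tag{5}$$
Indeed, $\Gamma A\Gamma$ is a sum of translates of $A$ with Gaussian coefficients. The norms of translations grow at most exponentially, and $\|\cdot\|_{p,q,\omega}^r$ is subadditive for $r=\min(1,p,q)$.

**Lemma 4** (compare [GS]). $\ \|a\|_{\mathcal M^{p,q}_{(\omega)}}\asymp\|K_a^*\|_{p,q,\omega}$.

*Proof.* Put $f(X,V)=(\tilde\omega|K_a|)(X,X+V)$. By (F1), the left side is a constant multiple of $\big\|\|f\|_{L^p(dX)}\big\|_{L^q(dV)}$. If $X\in\lambda+Q$ and $V\in\kappa+Q$, then $X+V\in\lambda+\kappa+e+Q$ for some $e$ in a fixed finite subset of $\Lambda$. This gives "$\lesssim$".

For the converse, let $r=\min(1,p,q)$ and let $E$ be the entire function in (F2). Apply the sub-mean value inequality to $z\mapsto|E(z_0+z)e^{-z\cdot\bar z_0/2}|^r$. It bounds $|K_a|^r$ at any point by a constant times its integral over the unit ball around that point. Hence, for a fixed ball $B$,
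$$(\tilde\omega K_a^*)(\lambda,\lambda+\kappa)^r\lesssim\int_{\kappa+B}\int_{\lambda+B}f(X,V)^r\,dX\,dV.$$
By the inequalities of Minkowski and Hölder and the bounded overlap of the balls, the $\ell^{p/r}$ norm in $\lambda$ of the right side is $\lesssim\int_{\kappa+B}\|f(\cdot,V)\|_{L^p}^r\,dV$. Taking the $\ell^{q/r}$ norm in $\kappa$ in the same way finishes the proof. ∎

Say that $a^{(n)}\to a$ *dominatedly* in $\mathcal M^{p,q}_{(\omega)}$ if $K_{a^{(n)}}\to K_a$ pointwise and $\|\sup_nK^*_{a^{(n)}}\|_{p,q,\omega}<\infty$. When $p,q<\infty$, this implies convergence in quasi-norm.

**Proposition 5.** *For arbitrary weights and exponents, (1) holds if and only if*
$$\|A_1\cdots A_N\|_{p,q,\omega}\lesssim\prod_{j=1}^N\|A_j\|_{p_j,q_j,\omega_j}\tag{6}$$
*for all finitely supported nonnegative matrices indexed by $\Lambda$.*

*In that case the product has exactly one extension to $\prod_j\mathcal M^{p_j,q_j}_{(\omega_j)}$ that preserves dominated convergence. This extension is multilinear, bounded and associative. If all $p_j,q_j$ are finite, it is the only continuous extension.*

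*Proof.* Assume (1). Given the $A_j$, let $a_j\in\mathcal S_{1/2}$ be the symbol of $\sum_{\lambda,\mu} A_j(\lambda,\mu)(\,\cdot\,,\phi_\mu)\phi_\lambda$. Then
$$K_{a_j}(X,Y)=\sum_{\lambda,\mu}G(X,\lambda)A_j(\lambda,\mu)G(\mu,Y),$$
so $K_{a_j}^*\lesssim\Gamma A_j\Gamma$. Let $G_0$ be the restriction of $G$ to $\Lambda\times\Lambda$. It has positive entries and ones on the diagonal. Therefore, entrywise on $\Lambda\times\Lambda$,
$$K_{a_1\#\cdots\#a_N}=G_0A_1G_0\cdots G_0A_NG_0\ \ge\ A_1\cdots A_N .$$
Now Lemma 4 and (5) give (6).

Conversely, assume (6). By monotone convergence it holds for all nonnegative matrices. Let $a_j\in\mathcal M^{p_j,q_j}_{(\omega_j)}$. By (6) and Lemma 4, the multiple integral
$$K=K_{a_1}\circ\dots\circ K_{a_N}\tag{7}$$
converges absolutely and $K^*\lesssim K_{a_1}^*\cdots K_{a_N}^*$. This majorant has finite quasi-norm, so it is exponentially bounded. By Fubini's theorem and (F3), $K=G\circ K\circ G=K_a$ for a unique $a\in\Sigma_1'$. Define $a_1\#\cdots\#a_N=a$. This agrees with the Weyl product on $\mathcal S_{1/2}$, and it satisfies the bound in (1) by Lemma 4 and (6).

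The extension preserves dominated convergence, by Lebesgue's theorem applied to (7). Moreover, every element $b$ of a modulation space is a dominated limit of symbols $b^{(n)}\in\mathcal S_{1/2}$. To see this, take $K_{b^{(n)}}=G\circ(\mathbf 1_{\{|X|,|Y|\le n\}}K_b)\circ G$, with majorant $C\,\Gamma K_b^*\Gamma$. Both uniqueness statements follow.

Finally, let $1\le i\le j\le N$. Apply (6) with $A_t=K_{a_t}^*$ for $i\le t\le j$, with the matrix unit at $(\lambda,\lambda)$ for $t<i$, and with the matrix unit at $(\mu,\mu)$ for $t>j$. This shows that $(K_{a_i}^*\cdots K_{a_j}^*)(\lambda,\mu)$ is exponentially bounded. Thus every subproduct $a_i\#\cdots\#a_j$ is defined in $\Sigma_1'$ as in (7), and Fubini's theorem allows brackets to be inserted at will. ∎

## 3. Necessity

**Proposition 6.** *Suppose $\|A_1\cdots A_N\|_{p,q}\lesssim\prod_{j=1}^N\|A_j\|_{p_j,q_j}$ for all finitely supported nonnegative matrices indexed by $\mathbb Z^2$. Then (A)–(D) hold.*

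*Proof.* A *configuration* is a family of homomorphisms $x_0,\dots,x_N:\mathbb Z^h\to\mathbb Z^2$ with trivial common kernel. Put $x_{-1}=x_N$. The *type* $(\alpha_t,\beta_t)$ of the index $t$ is defined by
$$\beta_t=\operatorname{rank}(x_t-x_{t-1}),\qquad\alpha_t+\beta_t=\operatorname{rank}(x_{t-1},x_t).$$
We claim that every configuration satisfies
$$\Delta:=\sum_{t=0}^N(u_t\alpha_t+v_t\beta_t)-h\ge0.\tag{8}$$

For $1\le t\le N$ let $A_t$ be the indicator of $\{(x_{t-1}(\theta),x_t(\theta)):\theta\in\mathbb Z^h,\ |\theta|\le n\}$. It has $O(n^{\beta_t})$ nonzero diagonals, each with $O(n^{\alpha_t})$ nonzero entries. So $\|A_t\|_{p_t,q_t}\lesssim n^{u_t\alpha_t+v_t\beta_t}$.

Choose a basis of $\mathbb Q^h$ consisting of integer vectors and adapted to the flag $\ker(x_0,x_N)\subseteq\ker(x_N-x_0)\subseteq\mathbb Q^h$. The successive quotients have dimensions $h-\alpha_0-\beta_0$, $\alpha_0$ and $\beta_0$. Let $\theta$ run over the integer combinations of this basis with coefficients of size at most $\varepsilon n$, for a small fixed $\varepsilon$. Distinct $\theta$ give distinct paths $(x_0(\theta),\dots,x_N(\theta))$. So $A_1\cdots A_N$ has $\gtrsim n^{\beta_0}$ diagonals, each containing $\gtrsim n^{\alpha_0}$ entries of size $\gtrsim n^{h-\alpha_0-\beta_0}$. By (2),
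$$\|A_1\cdots A_N\|_{p,q}\gtrsim n^{h-u_0\alpha_0-v_0\beta_0}.$$
Letting $n\to\infty$ proves (8).

We first use configurations with values in $\mathbb Z\subset\mathbb Z^2$. Given a nonzero linear form $x_{t-1}$, consider three ways to choose $x_t$.

| choice of $x_t$ | type of $t$ | change in $h$ | contribution to $\Delta$ |
|---|---|---|---|
| $x_{t-1}$ | $(1,0)$ | $0$ | $u_t$ |
| $2x_{t-1}$ | $(0,1)$ | $0$ | $v_t$ |
| a new variable | $(1,1)$ | $1$ | $u_t+v_t-1$ |

A cheapest choice contributes $w_t$.

**(A)** Let all $x_t$ equal the same variable. Then $\Delta=\sum_tu_t-1$.

**(B)** Let $x_i$ be a variable. Make cheapest choices successively for $t\in(i,j)$, and put $x_j=x_{j+1}=\dots=x_{i-1}=0$. The indices $i$ and $j$ have type $(0,1)$, and those in $(j,i)$ have type $(0,0)$. So $\Delta=S_{ij}$.

**(C)** Let $x_0$ and $x_k$ be different variables, and make cheapest choices for all other $t$. The indices $0$ and $k$ have type $(1,1)$. Since $u_0,v_0\le1$, we have $w_0=u_0+v_0-1$. So $\Delta=u_k+v_k-1+\sum_{t\ne k}w_t$.

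**(D)** Let $1\le l<i<j\le N$. Let $(y_t)$ be the configuration from (B) with $\Delta=S_{jl}$, so that $y_l=\dots=y_{j-1}=0$. With a new variable $s$, put
$$x_t=(s,s)\quad\text{for } i\le t<j,\qquad x_t=(s,y_t)\quad\text{otherwise}.$$
Compared with $(y_t)$, the number $h$ increases by one. The type of $i$ changes from $(0,0)$ to $(0,1)$. For every other index, $\alpha_t$ increases by one and $\beta_t$ is unchanged. This includes $t=j$, because $x_j-x_{j-1}=(0,y_j-s)$ still has rank one. Hence $\Delta=S_{jl}+v_i+\sum_{t\ne i}u_t-1$. ∎

## 4. From entropy to matrices

All random variables below take finitely many values in an abelian group, and $H$ is Shannon entropy. Given $X_0,\dots,X_N$, put $X_{-1}=X_N$ and $D_j=X_j-X_{j-1}$. From now on,
$$h=H(X_0,\dots,X_N),\qquad\alpha_j=H(X_j\mid D_j),\qquad\beta_j=H(D_j).$$
These are the entropy analogues of the ranks in Section 3. Note that $\alpha_j+\beta_j=H(X_{j-1},X_j)$.

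**Theorem 7.** *Let $u_j,v_j\ge0$ for $1\le j\le N$, and let $u_0,v_0\le1$. If (A)–(D) hold, then for all $X_0,\dots,X_N$,*
$$h\le\sum_{j=0}^N(u_j\alpha_j+v_j\beta_j).\tag{9}$$
*Condition (D) is not needed if $u_0\ge\min(0,v_0)$.*

We prove this in Section 5.

**Proposition 8.** *If (9) holds for all $X_0,\dots,X_N$, then statement 2 of Theorem 1 holds.*

*Proof.* For a nonzero, finitely supported $f\ge0$ and $p\in(0,\infty]$, the Gibbs variational principle states that
$$\log\|f\|_p=\max_X\big[\mathbb E\log f(X)+H(X)/p\big],$$
where $X$ takes values in the support of $f$. For $p<\infty$ this is Jensen's inequality, with equality when the law of $X$ is proportional to $f^p$. For $p=\infty$ it is obvious. Applying it along each diagonal and then across the diagonals gives
$$\log\|A\|_{p,q}=\max_{(X,Y)}\Big[\mathbb E\log A(X,Y)+\tfrac1pH(Y\mid Y-X)+\tfrac1qH(Y-X)\Big].\tag{10}$$

We may assume that $A_j\ge0$ and $P=A_1\cdots A_N\ne0$. Let $(X_0,X_N)$ attain the maximum in (10) for $P$. Given $(X_0,X_N)=(x_0,x_N)$, let $(X_1,\dots,X_{N-1})$ have the law $\prod_{j=1}^NA_j(x_{j-1},x_j)/P(x_0,x_N)$. Then
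$$h-\alpha_0-\beta_0=H(X_1,\dots,X_{N-1}\mid X_0,X_N)=\mathbb E\log P(X_0,X_N)-\sum_{j=1}^N\mathbb E\log A_j(X_{j-1},X_j).$$
Using (2), then (9), then (10) for each $A_j$, we obtain
$$
\begin{aligned}
\log\|P\|_{p,q}&=\sum_{j=1}^N\mathbb E\log A_j(X_{j-1},X_j)+h-u_0\alpha_0-v_0\beta_0\\
&\le\sum_{j=1}^N\big[\mathbb E\log A_j(X_{j-1},X_j)+u_j\alpha_j+v_j\beta_j\big]\le\sum_{j=1}^N\log\|A_j\|_{p_j,q_j}.\qquad∎
\end{aligned}
$$

## 5. Proof of the entropy inequality

It is convenient to let the coefficient of $h$ vary. For a *datum* $(c;u,v)$, with $c\ge0$ and $u,v\in\mathbb R^{N+1}$, consider the inequality
$$c\,h\le\sum_{j=0}^N(u_j\alpha_j+v_j\beta_j).\tag{11}$$
Define
$$m_j=\min(u_j,v_j),\qquad w_j=\min(m_j,\,u_j+v_j-c),\qquad S_{ij}=v_i+v_j-c+\sum_{t\in(i,j)}w_t,$$
$$W=\sum_jw_j,\qquad T=\sum_jm_j-c .$$
For $c=1$ this agrees with the earlier notation. We now also use $S_{ii}$, which does not occur in (B).

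Call a datum *regular* if $W\ge0$, $T\ge0$, and $S_{ij}\ge0$ for all $i,j$, including $i=j$. We first prove (11) for regular data. We then reduce the general case to the regular one, using the two inequalities
$$h\le\alpha_i+\sum_{j\ne i}\beta_j\quad(0\le i\le N),\qquad\qquad\alpha_0+\beta_0\le h.\tag{12}$$
The second is clear. For the first, $\sum_jD_j=0$ gives $H(D_0,\dots,D_N)\le\sum_{j\ne i}\beta_j$, while $h-H(D_0,\dots,D_N)=H(X_i\mid D_0,\dots,D_N)\le\alpha_i$.

### 5.1. Regular data

Put $L_j=H(X_{j-1}\mid X_j)$ and $R_j=H(X_j\mid X_{j-1})$. Let $I_j\ge0$ be the mutual information of $X_{j-1}$ and $X_j$.

**Lemma 9.** *Let $\kappa_1,\kappa_2,\kappa_3$ be real numbers with $\kappa_1,\kappa_2\le v_j$, $\ \kappa_1+\kappa_2\le u_j+v_j$ and $\kappa_3\le m_j$. Then*
$$\kappa_1L_j+\kappa_2R_j+\kappa_3I_j\le u_j\alpha_j+v_j\beta_j.$$

*Proof.* Since $L_j=H(D_j\mid X_j)$ and $R_j=H(D_j\mid X_{j-1})$, we have $\beta_j\ge\max(L_j,R_j)$. Also $\alpha_j+\beta_j=L_j+R_j+I_j$.

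Drop the index $j$ and put $s=\max(\alpha-I,0)$. Then $0\le s\le\min(L,R)$ and $0\le\alpha-s\le I$. Hence
$$
\begin{aligned}
u\alpha+v\beta&=(u+v)s+v(L-s)+v(R-s)+u(\alpha-s)+v(I-\alpha+s)\\
&\ge(\kappa_1+\kappa_2)s+\kappa_1(L-s)+\kappa_2(R-s)+\kappa_3I\\
&=\kappa_1L+\kappa_2R+\kappa_3I.\qquad∎
\end{aligned}
$$

**Lemma 10.** *Inequality (11) holds for every regular datum.*

*Proof.* Extend all sequences periodically to $\mathbb Z$, and define the shortest-path potential
$$\tau_j=\min_{i\le j}\,(v_i+w_{i+1}+\dots+w_j).$$
Since $W\ge0$, the minimum is attained with $j-N\le i\le j$. The sequence $\tau$ is periodic, and
$$\tau_j\le v_j,\qquad\tau_j-\tau_{j-1}\le w_j,\qquad c-\tau_{j-1}\le v_j.$$
The last inequality holds because $\tau_{j-1}+v_j-c=S_{ij}$ for some residue $i$, possibly $i=j$.

The numbers $m_j-(\tau_j-\tau_{j-1})$ are nonnegative, and their sum over a period is $T+c\ge c$. So we can choose $\rho_j$ with
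$$0\le\rho_j\le m_j-(\tau_j-\tau_{j-1}),\qquad\sum_j\rho_j=c.$$
Apply Lemma 9 with $\kappa_1=c-\tau_{j-1}$, $\kappa_2=\tau_j$ and $\kappa_3=\tau_j-\tau_{j-1}+\rho_j$. This is allowed, since $\kappa_1+\kappa_2\le c+w_j\le u_j+v_j$. As $L_j+I_j=H(X_{j-1})$ and $R_j+I_j=H(X_j)$, we get
$$u_j\alpha_j+v_j\beta_j\ge cL_j+\rho_jI_j+\tau_jH(X_j)-\tau_{j-1}H(X_{j-1}).$$
Summing over the cycle gives
$$\sum_j(u_j\alpha_j+v_j\beta_j)\ge\sum_k\rho_k\Big(I_k+\sum_jL_j\Big).$$
Finally, $I_k+\sum_jL_j=H(X_{k-1})+\sum_{j\ne k}H(X_{j-1}\mid X_j)\ge h$. This is the chain rule, applied backwards around the cycle starting from $X_{k-1}$. ∎

### 5.2. The structure of irregular data

In this subsection $c=1$ and the hypotheses of Theorem 7 hold. Call an index $t$ *small* if $u_t,v_t\le1$, and *large* otherwise. The index $0$ is small. For small $t$ we have $w_t=u_t+v_t-1$. For large $t$ we have $w_t=m_t\ge0$.

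**Lemma 11.** *Suppose that some index $k\ne0$ is small. Then $W\ge0$. If moreover*
$$\delta:=\max(-T,-S_{00},\dots,-S_{NN})>0,$$
*then $\delta\le1$, and there is an index $i$ such that*
$$u_i-v_i\ge\delta,\qquad v_l-u_l\ge\delta\quad(l\ne i),\qquad S_{jl}\ge\delta\quad(j,l\ne i).\tag{13}$$
*The last inequality includes the case $j=l$.*

*Proof.* Condition (C) for this $k$ says that $W\ge0$. Assume $\delta>0$.

**Case 1: $\delta=-S_{ii}$ for some $i$.** Put $g_t=w_t-2v_t+1$. Then $g_t\le u_t-v_t$, with equality for small $t$. The definitions give
$$S_{ii}=W-g_i,\qquad\qquad S_{jl}=S_{jt}+S_{tl}+g_t\quad\text{for }t\in(j,l).\tag{14}$$
The first identity yields $u_i-v_i\ge g_i\ge\delta$.

Let $j,l\ne i$. If $i\in(j,l)$, which is always so when $j=l$, then $S_{jl}\ge g_i\ge\delta$ by (14) and (B). Otherwise $j\in(i,l)$. Splitting both $S_{il}$ and $S_{ii}$ at $j$ by (14) then gives
$$S_{jl}=S_{il}+S_{ji}-S_{ii}\ge\delta.$$

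For $l\ne i$ we have
$$-\delta=S_{il}+S_{li}+g_l\ge g_l.\tag{15}$$
So $v_l-u_l\ge\delta$ for every small $l\ne i$. Also $|g_k|\ge\delta$, whether or not $k=i$. Since $|g_k|=|u_k-v_k|\le1$, we get $\delta\le1$.

It remains to treat a large index $l\ne i$. Mark $i$ and all small indices. At least two indices are marked, namely $0$ and $k$. So the nearest marked indices before and after $l$ are different, and one of them is nonzero. The following argument is symmetric under reversal of the cycle, so assume that the nearest marked index $y$ after $l$ is nonzero.

We claim that
$$E:=v_i+\sum_{t\in(l,i)}w_t\ge0 .$$
All $t\in(l,y)$ are large, so $w_t\ge0$ for these $t$. If $y=i$, then $i\ne0$, so $v_i\ge0$ and the claim follows. If $y\ne i$, then $y$ is small and lies in $(l,i)$, and
$$E=\sum_{t\in(l,y)}w_t+u_y+S_{yi}\ge0.$$
This proves the claim. Now (15) gives
$$-\delta\ge S_{li}+g_l=w_l-v_l+E\ge\min(u_l-v_l,0).$$
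Hence $v_l-u_l\ge\delta$.

**Case 2: $\delta=-T$.** Put $\varepsilon_t=m_t-w_t\ge0$. Then
$$\sum_t\varepsilon_t=T+1-W\le1-\delta,\tag{16}$$
and in particular $\delta\le1$. By (A) and $T<0$, there is an index $i$ with $v_i<u_i$.

Let $l\ne i$. One of the arcs $(i,l)$ and $(l,i)$ omits $0$, and $m_t\ge0$ on that arc. Applying (B) to the other arc and using $m_t\ge w_t$, we get
$$v_i+v_l+\sum_{t\ne i,l}m_t\ge1 .$$
Since $v_i=m_i$, this says $v_l-m_l\ge\delta$. Hence $v_l-u_l\ge\delta$. Consequently
$$-\delta=T=v_i+\sum_{t\ne i}u_t-1,\tag{17}$$
and (A) gives $u_i-v_i\ge\delta$.

For $t\ne i$ we now know that $m_t=u_t$, so $\varepsilon_t=\max(1-v_t,0)$. Thus
$$v_t\ge1-\varepsilon_t\quad(t\ne i),\qquad w_t\ge-\varepsilon_t\quad(t\ne0),\qquad w_i=v_i-\varepsilon_i.$$
Let $j,l\ne i$. There are three possibilities.

*(α) $i\in(j,l)$.* One of the disjoint arcs $(j,i)$ and $(i,l)$ omits $0$. Suppose it is $(i,l)$; the other case is symmetric. By (B) and (16),
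$$S_{jl}=S_{ji}-\varepsilon_i+\sum_{t\in(i,l)}w_t+v_l\ \ge\ 1-\varepsilon_i-\sum_{t\in(i,l)}\varepsilon_t-\varepsilon_l\ \ge\ \delta .$$

*(β) $i\notin(j,l)$ and $0\notin(j,l)$.* Then $j\ne l$, and by (16),
$$S_{jl}\ge1-\varepsilon_j-\varepsilon_l-\sum_{t\in(j,l)}\varepsilon_t\ge\delta.$$

*(γ) $i\notin(j,l)$ and $0\in(j,l)$.* Then $1\le l<i<j\le N$. By (17), condition (D) says exactly that $S_{jl}\ge\delta$. ∎

Condition (D) was used only in (γ). There $i\ne0$, so $u_0<v_0$. If in addition $u_0\ge0$, then $w_0\ge-\varepsilon_0$ and the argument of (β) applies. So Lemma 11 holds without (D) when $u_0\ge\min(0,v_0)$.

### 5.3. Proof of Theorem 7

**Step 1: some index $k\ne0$ is small.** Let $\delta$ be as in Lemma 11. If $\delta\le0$, the datum $(1;u,v)$ is regular and Lemma 10 applies. Otherwise take $i$ as in (13), and define a new datum by
$$\hat c=1-\delta\ge0,\qquad(\hat u_i,\hat v_i)=(u_i-\delta,\,v_i),\qquad(\hat u_l,\hat v_l)=(u_l,\,v_l-\delta)\quad(l\ne i).$$
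By (13), $\hat m_t=m_t$ for all $t$. Also $\hat u_t+\hat v_t-\hat c=u_t+v_t-1$, so $\hat w_t=w_t$. Therefore, for $j,l\ne i$,
$$\hat W=W,\quad\hat T=T+\delta,\quad\hat S_{ii}=S_{ii}+\delta,\quad\hat S_{il}=S_{il},\quad\hat S_{li}=S_{li},\quad\hat S_{jl}=S_{jl}-\delta .$$
All these numbers are nonnegative, so the new datum is regular. Adding $\delta$ times the first inequality in (12) to inequality (11) for the new datum gives (9).

In the remaining two steps all of $1,\dots,N$ are large, so $w_t=m_t\ge0$ for $t\ne0$.

**Step 2: there are $1\le i<j\le N$ with $v_i\le u_i$ and $v_j\le u_j$.** Then $w_i=v_i$ and $w_j=v_j$. Hence
$$W=S_{ji}+1+\sum_{t\in(i,j)}w_t\ge1,\qquad S_{00}=S_{0i}+S_{j0}+1+\sum_{t\in(i,j)}w_t\ge0 .$$
Moreover $T\ge W-1\ge0$, and $S_{ll}=W-1+2v_l-w_l\ge0$ for $l\ne0$. So the datum is regular, and Lemma 10 applies.

**Step 3: at most one $j\ne0$ has $v_j\le u_j$.** Let $c=\min_{j\ne0}\max(u_j,v_j)>1$. Consider the datum $(c;u^+,v^+)$ obtained by adding $c-1$ to $u_0$ and to $v_0$, leaving the other entries unchanged. Then
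$$u_0^+,v_0^+\le c,\qquad w_0^+=w_0+c-1,\qquad w_t^+=w_t\quad(t\ne0).$$

We check that this datum satisfies (A)–(D) with $1$ replaced by $c$.

* If $i\ne j$ and $0\in\{i,j\}\cup(i,j)$, then $S_{ij}^+=S_{ij}\ge0$.
* In the remaining cases of (B) we have $1\le i<j\le N$. One of these two indices has $v_t=\max(u_t,v_t)\ge c$. So $S^+_{ij}\ge v_i+v_j-c\ge0$.
* In each of (A), (C) and (D), both sides increase by $c-1$.

Thus $(u^+/c,v^+/c)$ satisfies the hypotheses of Theorem 7. By the choice of $c$, it has a small index $k\ne0$. Step 1 gives
$$c\,h\le\sum_j(u_j\alpha_j+v_j\beta_j)+(c-1)(\alpha_0+\beta_0).$$
Since $\alpha_0+\beta_0\le h$, inequality (9) follows.

The condition $u_0\ge\min(0,v_0)$ is inherited by $(u^+/c,v^+/c)$. So under that condition (D) is not used in any step. ∎

## 6. Proof of the main results

*Proof of Theorem 1.* The implication 1 ⇒ 2 is Theorem 7 together with Proposition 8.

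For compatible weights and nonnegative matrices indexed by $\Lambda$, we have entrywise
$$\tilde\omega\cdot(A_1\cdots A_N)\lesssim(\tilde\omega_1A_1)\cdots(\tilde\omega_NA_N).\tag{18}$$
So statement 2 implies (6). Proposition 5 then gives statement 3 and the assertions about the extension. The implication 3 ⇒ 4 is trivial.

Assume statement 4. Proposition 5 gives (6). For quotient weights, (18) is an equality, so (6) also holds without weights. Since $\Lambda$ contains a copy of $\mathbb Z^2$, Proposition 6 gives statement 1.

Finally, (D) is empty when $N=2$. If $p\ge\min(1,q)$, then $u_0\ge\min(0,v_0)$. In that case (A)–(C) already imply statement 2, and hence (D). ∎

*Proof of Corollary 2.* Here $w_t=1/p_t-1/q_t'$ for all $t$, and (D) is redundant. Conditions (A) and (C) together are the first stated inequality, and (B) is the second. ∎

*Proof of Corollary 3.* Condition (A) reads $1/p\le u_1+u_2$. The inequalities $S_{01},S_{20},S_{12},S_{21}\ge0$ read
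$$v_1,v_2\ge\frac1q,\qquad v_1+v_2\ge1,\qquad v_1+v_2\ge\frac1p+\frac1q .$$
The rest of (B), together with (C), reads
$$v_k+w_l\ge\frac1q,\qquad u_k+v_k+w_l\ge\frac1p+\frac1q\qquad(\{k,l\}=\{1,2\}).$$
With $u_l$ or $v_l$ in place of $w_l$, these follow from the preceding conditions. With $u_l+v_l-1$ in place of $w_l$, they give the last three entries of the stated maximum. ∎
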